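\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{clm}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\definecolor{maroon}{rgb}{0.6,0.1,0.2}
\newcommand{\defin}[1]{\emph{\textcolor{maroon}{#1}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\bn}{bn}

\title{\MakeUppercase{Linear-Size Decongestion and Quantum Code Surgery}}
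\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that every $n$-vertex graph of bounded degree is a subgraph of a bounded-degree graph with $O(n)$ vertices in which a set of cycles of bounded length and bounded ply generates the cycle space as far as any $n$ edges can tell. Such a set can replace a low-ply cycle basis in quantum code surgery. As a consequence, every weight-$w$ logical operator of every quantum LDPC code can be measured fault-tolerantly, with sparse checks and no loss of distance, using $O(w)$ ancilla qubits. Moreover, one fixed set of $O(n)$ ancilla qubits serves all logical operators of an $n$-qubit code. The best previous bounds were $O(w\log w)$ and $O(n\log n)$, and the first of these was expected to be optimal for schemes based on an auxiliary graph.
\end{abstract}

\section{Introduction}

A set of edges of a graph\footnote{Graphs are finite and may have loops and parallel edges. A loop contributes $2$ to the degree of its vertex and is a cycle of length $1$.} $G$ is \defin{Eulerian} if it gives every vertex even degree. Under symmetric difference $\oplus$, the Eulerian sets form a vector space over $\mathbb{F}_2$, the \defin{cycle space} $\CC(G)$. A subset $\BB$ of $\CC(G)$ that spans $\CC(G)$ is a \defin{generating set}. The \defin{ply} of $\BB$ is the largest number of its members that share an edge, and the \defin{basis number} $\bn(G)$ is the least ply of a generating set.

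Mac~Lane \cite{maclane} proved that the graphs with $\bn(G)\le 2$ are exactly the planar graphs. Miraftab, Morin and Yuditsky \cite{mmy} bound the basis number by four times the pathwidth, and Geniet and Giocanti \cite{gg} show that it is bounded in every proper minor-closed class. For arbitrary $n$-vertex graphs, the \emph{decongestion lemma} of Freedman and Hastings \cite{fh} gives $\bn(G)\in O(\log^2 n)$. Knauer \cite{knauer} recently lowered this to $O(\log n)$, which is tight.

Much of the interest in these bounds comes from quantum error correction. There, the edges of a graph are auxiliary qubits and the members of $\BB$ are parity checks that have to be measured. Both the ply of $\BB$ and the lengths of its members must be bounded. One may enlarge the graph to achieve this, and the cost is the size of the enlarged graph. The decongestion lemma gives size $O(n\log^3 n)$ \cite{hastings,wy}. The best known bound, which builds on work of Berdnikov \cite{berdnikov} and of Hsieh, Li and Lin \cite{hll}, is the following:

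\begin{thm}[Yuan, Cowtan, He, Lin and Williamson \cite{yuan}]\label{parsimonious}
  Every $n$-vertex graph of bounded degree is a subgraph of a connected bounded-degree graph with $O(n\log n)$ vertices whose cycle space has a generating set of bounded ply that consists of cycles of bounded length.
\end{thm}

We remove the logarithmic factor by asking only for what the application uses. For a set $U$ of vertices of a graph $H$, the \defin{cut} $\delta_H(U)$ is the set of edges with exactly one end in $U$. For $\BB\subseteq\CC(H)$, a set $Y$ of edges is \defin{$\BB$-even} if $|Y\cap B|$ is even for every $B\in\BB$. The cuts form the orthogonal complement of $\CC(H)$, so $\BB$ is a generating set if and only if every $\BB$-even set is a cut. We say that $\BB$ is an \defin{$s$-wise generating set} if every $\BB$-even set with at most $s$ edges is a cut. Equivalently, for every $C\in\CC(H)$ and every set $S$ of at most $s$ edges, some element of the span of $\BB$ agrees with $C$ on $S$.\footnote{To see the equivalence, take orthogonal complements in $\mathbb{F}_2^S$. In topological language, the $2$-complex obtained by attaching a disc to each cycle of $\BB$ has \emph{cosystole} greater than $s$. Kaufman, Kazhdan and Lubotzky \cite{kkl} and Evra and Kaufman \cite{ek} obtain bounded-degree complexes of linear cosystole from Ramanujan complexes. The difficulty here is that the complex has to contain a prescribed graph.} The following theorem, proved in Section~\ref{proof_main}, is our main result:

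\begin{thm}\label{main}
  For every $\Delta$ there is a constant $c$ such that every $n$-vertex graph $G$ of maximum degree at most $\Delta$ is a subgraph of a connected graph $H$ with the following properties:
  \begin{enumerate}[nosep,label=(\alph*)]
    \item $H$ has at most $cn$ vertices and maximum degree at most $c$; and
    \item $H$ has an $n$-wise generating set of ply at most $c$ that consists of cycles of length at most $c$.
  \end{enumerate}
  If $G$ is simple, then $H$ can be taken to be simple.
\end{thm}

The application is \emph{code surgery}, the standard general method for measuring a logical operator of a quantum LDPC code.\footnote{An \defin{$[[n,k,d]]$ stabilizer code} is given by commuting Hermitian Pauli operators on $n$ qubits, its \defin{checks}, which generate a group $\St$ of rank $n-k$ that does not contain $-I$. A \defin{logical operator} is a Hermitian Pauli operator that commutes with $\St$ and is not a scalar multiple of an element of $\St$. The \defin{weight} of an operator is the number of qubits on which it acts nontrivially, and the \defin{distance} $d$ is the least weight of a logical operator. A set of checks is \defin{$\kappa$-sparse} if each check has weight at most $\kappa$ and each qubit is acted on by at most $\kappa$ checks. \defin{LDPC} means $\kappa$-sparse for a constant $\kappa$.} For an operator of weight $w$ in a code of distance $d$, Cohen, Kim, Bartlett and Brown \cite{ckbb} use $O(wd)$ ancilla qubits. Cross, He, Rall and Yoder \cite{chry} use fewer when the code has suitable expansion. Williamson and Yoder \cite{wy} and Ide et al.\ \cite{ide} introduced schemes based on an auxiliary graph, and \cite{wy} obtains $O(w\log^3 w)$ for every code. He, Cowtan, Williamson and Yoder \cite{extractors} build an \emph{extractor}, a single system of $O(n\log^3 n)$ ancilla qubits that can measure every logical operator of an $n$-qubit code. Theorem~\ref{parsimonious} improves the last two bounds to $O(w\log w)$ and $O(n\log n)$.

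Williamson and Yoder ask which families of good LDPC codes admit linear overhead, and Yuan et al.\ \cite{yuan} expect $O(w\log w)$ to be optimal for general procedures based on an auxiliary graph. Our second result gives such a procedure with linear overhead for every LDPC code. We describe the procedure and the noise model, and give the proof, in Section~\ref{proof_surgery}.

\begin{thm}\label{surgery}
  For every $\kappa$ there is a constant $c$ with the following property. Let $R$ be a set of qubits of an $[[n,k,d]]$ stabilizer code with $\kappa$-sparse checks. There is a set of at most $c|R|$ ancilla qubits such that, for every logical operator $P$ supported in $R$, there is a $c$-sparse set $\MM$ of commuting checks on the data and ancilla qubits satisfying:
  \begin{enumerate}[nosep,label=(\alph*)]
    \item\label{static} $P$ is a product of checks in $\MM$, and $\MM$ is contained in the stabilizer group $\St'$ of a code with $k-1$ logical qubits. Every Pauli operator of weight less than $d$ that commutes with $\MM$ belongs to $\St'$, up to a phase.
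    \item\label{dynamic} Measuring $\MM$ for $d$ rounds implements a measurement of $P$ with fault distance at least $d$ and with detectors of bounded size. Under local stochastic noise of rate $p$, minimum-weight decoding fails with probability $O(nd\,(cp)^{d/2})$.
  \end{enumerate}
  The checks in $\MM$ are supported in sets of at most $c$ qubits that do not depend on $P$, and each qubit lies in at most $c$ of these sets.
\end{thm}

Taking $R$ to be the support of $P$ gives $O(w)$ ancilla qubits. This is optimal for auxiliary graphs, which are connected and have a vertex for each qubit in the support of $P$. Taking $R$ to be the set of all qubits gives an extractor of size $O(n)$.

Theorem~\ref{surgery} differs from the results of \cite{wy,yuan} in one respect: the sparse checks $\MM$ need not generate $\St'$. On their own they define a subsystem code, as in \cite{ckbb}. By \ref{static} and \ref{dynamic}, this costs neither distance nor the exponential suppression of errors. We do not know whether the logarithm can be removed from Theorem~\ref{parsimonious} itself. In Section~\ref{proof_lower} we show that it cannot be removed for the kind of basis constructed by Freedman and Hastings.\footnote{A cycle basis is \defin{weakly fundamental} if its cycles can be ordered so that each one has an edge that lies in no earlier cycle.}

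\begin{prop}\label{lower}
  For every $c$ and every sufficiently large even $n$, there is a cubic $n$-vertex graph $G$ such that every supergraph of $G$ that has maximum degree at most $c$ and a weakly fundamental basis of cycles of length at most $c$ has $\Omega_c(n\log n)$ vertices.
\end{prop}

\section{The Proofs}

The proof of Theorem~\ref{main} follows the plan of the linear-size encoders of Gelfand, Dobrushin and Pinsker \cite{gdp} and Spielman \cite{spielman}: compress the input to half its size without losing any error of small weight, recurse, and then amplify. Those encoders may add any two bits together. In a graph we can only concatenate edges that meet, so every parity has to be taken along a walk, and every error is defined only up to a cut. Lemmas~\ref{compress} and~\ref{amplify} provide compression and amplification under these restrictions.

For a set $Y$ of edges and a walk $W$, let $\ip{Y}{W}\in\mathbb{F}_2$ be the parity of the number of steps of $W$ that use an edge of $Y$. In particular, $\ip{\delta_H(U)}{W}=1$ if and only if exactly one end of $W$ is in $U$. When we count how often a vertex is an end of the walks in a list, a closed walk counts twice.

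It is convenient to let $\BB$ be a list of closed walks in $H$, and to call $Y$ $\BB$-even if $\ip{Y}{W}=0$ for every $W\in\BB$. An \defin{obstruction} of $(H,\BB)$ is a $\BB$-even set that is not a cut of $H$. Every cut is $\BB$-even, so the sum of an obstruction and a cut is an obstruction.

Let $W$ be a walk from $u$ to $v$ in $H$. To add a \defin{shortcut} for $W$ is to add a new edge $e=uv$ to $H$ and to add the closed walk formed by $W$ and $e$ to $\BB$. The following is immediate from the definitions.

\begin{obs}\label{shortcut}
  When a shortcut $e$ for $W$ is added, each even set $Y$ of the old pair extends to exactly one even set of the new pair, and every even set of the new pair arises in this way. The extension contains $e$ if and only if $\ip{Y}{W}=1$. It is a cut if and only if $Y$ is a cut.
\end{obs}

From now on $V$ denotes a set of $N$ vertices. We use the existence of bounded-degree expanders of every size \cite{hlw,alon} in the following form, which is obtained by repeating each edge of a spectral expander a constant number of times.

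\begin{lem}\label{expander}
  There is a constant $\Delta_0$ such that, for every $V$, there is a graph $\Xi$ with vertex set $V$ and maximum degree at most $\Delta_0$ in which every $h:V\to\mathbb{R}$ with mean $\mu$ satisfies
  \[
    \sum_{uv\in E(\Xi)}(h(u)-h(v))^2\ge 2\sum_{v\in V}(h(v)-\mu)^2 .
  \]
\end{lem}

We call such a graph an \defin{expander on $V$}. Taking $h$ to be the indicator function of $U$ shows that $|\delta_\Xi(U)|\ge|U|$ whenever $|U|\le N/2$. In particular, $\Xi$ is connected.

Permutations act on the right and are composed from left to right. For permutations $\sigma_1,\ldots,\sigma_q$ of $V$, let $\Gamma(\sigma_1,\ldots,\sigma_q)$ be the graph on $V$ that has, for each $i$ and each $v\in V$, an edge with label $\sigma_i$ directed from $v$ to $v\sigma_i$. Labels are formal symbols, so $\sigma_i$ and $\sigma_j$ are different labels even if they happen to be equal as permutations. Walks may use an edge in either direction. The \defin{excess} of a graph $K$ is $\ex(K):=|E(K)|-|V(K)|$. A graph on $V$ is \defin{$(\eps,\eta)$-thin} if each of its subgraphs $K$ with at most $\eps N$ vertices has $\ex(K)\le\eta|V(K)|$. The next lemma is a standard first-moment estimate.

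\begin{lem}\label{thin}
  For all $q\ge1$ and $\eta>0$ there is an $\eps>0$ such that, for every $V$, if $\sigma_1,\ldots,\sigma_q$ are independent uniformly random permutations of $V$, then $\Gamma(\sigma_1,\ldots,\sigma_q)$ is $(\eps,\eta)$-thin with probability at least $2/3$.
\end{lem}

\begin{proof}
  Choose $\eps$ so that $e2^q\eps^\eta\le1/4$. If the graph is not $(\eps,\eta)$-thin, then there are a set $S$ of $s\le\eps N$ vertices and more than $(1+\eta)s$ pairs $(v,i)\in S\times\{1,\ldots,q\}$ with $v\sigma_i\in S$. For each $s$ there are at most $(eN/s)^s2^{qs}$ choices for $S$ and the set of pairs. A random permutation maps $m$ given points into $S$ with probability at most $(s/N)^m$, so each choice succeeds with probability at most $(s/N)^{(1+\eta)s}$. The total probability is therefore at most
  \[
    \sum_{1\le s\le\eps N}\bigl(e2^q(s/N)^\eta\bigr)^s\le\sum_{s\ge1}4^{-s}=\frac13 . \qedhere
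  \]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof_main}

Fix $r\ge1$ and let $g_1,\ldots,g_r,a,b$ be permutations of $V$. Define $u_k:=a^kba^{-k}$ for $k\in\{1,\ldots,3r\}$, and let
\[
  \Gamma:=\Gamma(g_1,\ldots,g_r,a,b),\qquad \Gamma':=\Gamma(g_1,\ldots,g_r,u_1,\ldots,u_{3r}).
\]
We refer to the edges of $\Gamma'$ as \defin{$g$-edges} and \defin{$u$-edges} according to their labels. We first show that, for the purpose of thinness, the two permutations $a$ and $b$ can do the work of $3r$ independent ones. The argument uses an immersion of graphs, in the manner of Stallings \cite{stallings}.

\begin{lem}\label{transfer}
  If $\Gamma$ is $(\eps,\eta)$-thin, then $\Gamma'$ is $(\eps/(3r+1),\,(3r+1)^2\eta)$-thin.
\end{lem}

\begin{proof}
  Let $K$ be a subgraph of $\Gamma'$ with $s\le\eps N/(3r+1)$ vertices and with $\ex(K)>0$. Define a labelled directed graph $\hat K$ with vertex set $V(K)\times\{0,\ldots,3r\}$ and the following edges:
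  \begin{itemize}[nosep]
    \item an edge labelled $a$ from $(v,k-1)$ to $(v,k)$, for each $v\in V(K)$ and $k\in\{1,\ldots,3r\}$;
    \item an edge labelled $g_i$ from $(v,0)$ to $(v',0)$, for each edge of $K$ labelled $g_i$ from $v$ to $v'$;
    \item an edge labelled $b$ from $(v,k)$ to $(v',k)$, for each edge of $K$ labelled $u_k$ from $v$ to $v'$.
  \end{itemize}
  We have added $3rs$ vertices and $3rs$ edges, so $\ex(\hat K)=\ex(K)$.

  The map $\varphi(v,k):=va^k$ takes each edge of $\hat K$ to an edge of $\Gamma$ with the same label and direction. For the edges labelled $b$, this holds because $v'=vu_k$ implies $v'a^k=va^kb$. Each vertex of $\hat K$ has at most one incoming and one outgoing edge of each label, so $\varphi$ is injective on the edge-ends at each vertex. Each vertex of $\Gamma$ has at most $3r+1$ preimages, one for each $k$.

  Repeatedly delete vertices of degree at most $1$ from $\hat K$. This does not decrease the excess, so it leaves a non-empty graph $\hat K_0$ of minimum degree at least $2$ with $\ex(\hat K_0)\ge\ex(K)$. Let $K_0:=\varphi(\hat K_0)$. The degree of each vertex of $K_0$ is at least the degree of each of its preimages in $\hat K_0$. Therefore
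  \[
    2\ex(K_0)=\sum_{x\in V(K_0)}(\deg_{K_0}(x)-2)\ge\frac{1}{3r+1}\sum_{y\in V(\hat K_0)}(\deg_{\hat K_0}(y)-2)\ge\frac{2\ex(K)}{3r+1}.
  \]
  Since $K_0$ has at most $(3r+1)s\le\eps N$ vertices, $\ex(K_0)\le\eta(3r+1)s$. Hence $\ex(K)\le(3r+1)^2\eta s$.
\end{proof}

For each $j\in\{0,1,2\}$ and $v\in V$, consider the walk in $\Gamma'$ that starts at $v$ and follows, forwards, the edges labelled
\[
  g_1,\ u_{jr+1},\ g_2,\ u_{jr+2},\ \ldots,\ g_r,\ u_{jr+r}.
\]
These $3N$ walks are the \defin{test walks} of $(g_1,\ldots,g_r,a,b)$. Every prefix of this sequence acts as a permutation of $V$. Thus each $g$-edge lies in exactly three test walks, each $u$-edge lies in exactly one, and each vertex is an end of test walks exactly six times. The last number does not depend on $r$, which is the source of the compression.

\begin{lem}\label{code}
  For every $r$ there is an $\alpha>0$ such that, for every $V$, if $g_1,\ldots,g_r,a,b$ are independent uniformly random permutations of $V$, then the following holds with probability at least $2/3$: every non-empty set $F$ of $g$-edges that has an even number of edges in each test walk has $|F|>\alpha N$.
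\end{lem}

\begin{proof}
  By Lemmas~\ref{thin} and~\ref{transfer}, there is an $\eps>0$, depending only on $r$, such that $\Gamma'$ is $(\eps,1/(6r+4))$-thin with probability at least $2/3$. Assume that it is. Let $F$ be as in the statement, let $t\ge1$ be the number of test walks that meet $F$, and let $K$ be the union of these walks. Each of them contains at least two edges of $F$, so $2t\le3|F|$. Also, $|V(K)|\le(2r+1)t$.

  To bound $\ex(K)$ from below, start with $t$ disjoint paths, one copy of each of the $t$ walks. This graph has excess $-t$. For each $g$-edge $e$ of $K$, identify its $m_e$ copies, tail with tail and head with head. No two copies of $g$-edges share a vertex in the original paths, so this removes $m_e-1$ edges and $2(m_e-1)$ vertices. Each $u$-edge of $K$ has only one copy. The resulting graph therefore has the same edges as $K$ and at least as many vertices. Since $m_e=3$ for each $e\in F$,
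  \[
    \ex(K)\ge -t+\sum_e(m_e-1)\ge -t+2|F|\ge\frac t3\ge\frac{|V(K)|}{6r+3}.
  \]
  Thinness now forces $|V(K)|>\eps N$. Hence $|F|\ge2t/3>2\eps N/(6r+3)$, and we take $\alpha:=2\eps/(6r+3)$.
\end{proof}

Lemma~\ref{code} concerns random permutations, whereas our graph is arbitrary. We bridge this gap by writing each given permutation as a quotient of two uniformly random ones, as in Valiant's two-phase routing \cite{valiant}.

\begin{lem}\label{compress}
  For every $r$ there is an $\eps>0$ such that the following holds for every graph $G$ with vertex set $V$ and maximum degree at most $2r$. There are a graph $G^+$ on $V$ of maximum degree at most $4r+\Delta_0+4$ that contains both $G$ and an expander on $V$, and a list $\WW$ of walks in $G^+$, such that
  \begin{enumerate}[nosep,label=(\alph*)]
    \item\label{few_ends} each walk in $\WW$ has length at most $r(6r+3)$, and each vertex is an end of these walks at most $\Delta_0+16$ times; and
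    \item\label{detects} if $Y\subseteq E(G^+)$ and $U\subseteq V$ are such that $|Y|\le\eps N$ and $\ip{Y\oplus\delta_{G^+}(U)}{W}=0$ for every $W\in\WW$, then $Y=\delta_{G^+}(U)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Add edges to $G$ until it is $2r$-regular; this is possible because loops and parallel edges are allowed. By Petersen's theorem \cite{petersen}, a $2r$-regular graph decomposes into $r$ spanning $2$-regular subgraphs. So $G\subseteq\Gamma(\pi_1,\ldots,\pi_r)$ for some permutations $\pi_1,\ldots,\pi_r$ of $V$.

  Let $\tau_1,\ldots,\tau_r,a,b$ be independent uniformly random permutations of $V$. Each of the two tuples
  \[
    (\tau_1,\ldots,\tau_r,a,b)\qquad\text{and}\qquad(\tau_1\pi_1,\ldots,\tau_r\pi_r,a,b)
  \]
  is uniformly distributed. With probability at least $1/3$, both satisfy the conclusion of Lemma~\ref{code}. Fix such an outcome. Let $G^+$ be the edge-disjoint union of $\Gamma(\pi_1,\ldots,\pi_r,\tau_1,\ldots,\tau_r,a,b)$ and an expander $\Xi$ on $V$.

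  We regard the test walks of both tuples as walks in $G^+$. To do so, replace each edge labelled $u_k$ by the corresponding walk of length $2k+1$ on edges labelled $a$ and $b$. Similarly, replace each edge labelled $\tau_i\pi_i$ by an edge labelled $\tau_i$ followed by an edge labelled $\pi_i$. Let $\WW$ consist of these $6N$ walks, together with a one-edge walk for each edge of $\Xi$ and for each edge labelled $a$ or $b$. Then \ref{few_ends} holds.

  Set $\eps:=\alpha/(4r+\Delta_0+5)$, and let $Y$ and $U$ be as in \ref{detects}. A set and its complement define the same cut, so we may assume that $|U|\le N/2$. Let $Y':=Y\oplus\delta_{G^+}(U)$. Because of the one-edge walks, $Y'$ contains no edge of $\Xi$ and no edge labelled $a$ or $b$. In particular, $\delta_\Xi(U)\subseteq Y$, so $|U|\le|Y|$ and
  \[
    |Y'|\le|Y|+(4r+\Delta_0+4)|U|\le\alpha N .
  \]
  The edges of $Y'$ labelled $\tau_1,\ldots,\tau_r$ meet each test walk of the first tuple evenly. By Lemma~\ref{code}, there are no such edges. So every edge of $Y'$ has a label $\pi_i$. Each edge labelled $\pi_i$ is the second step of exactly one edge labelled $\tau_i\pi_i$. Thus $Y'$ corresponds to a set of $|Y'|$ $g$-edges of the second tuple, and this set meets each test walk of that tuple evenly. By Lemma~\ref{code} again, $Y'=\emptyset$.
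\end{proof}

The amplification step uses random walks, as in Dinur's graph powering \cite{dinur}, together with a Cheeger-type inequality for signed graphs in the spirit of Trevisan \cite{trevisan}. It is essential that the number of walks per vertex depends on neither $\Delta_1$ nor $\beta$.

\begin{lem}\label{amplify}
  For all $\Delta_1\ge1$ and $\beta>0$ there is an $\ell$ such that the following holds. Let $\gamma$ be a positive integer and let $D:=32(\gamma+2)$. Let $M$ be a graph on $V$ of maximum degree at most $\Delta_1$ that contains an expander on $V$. Let $\YY$ be a family of at most $2^{\gamma N}$ subsets of $E(M)$ such that $|Y\oplus\delta_M(U)|\ge\beta N$ for all $Y\in\YY$ and $U\subseteq V$. Then there is a list of walks in $M$, each of length at most $\ell$, such that each vertex is an end of these walks at most $3D$ times, and each $Y\in\YY$ has $\ip{Y}{W}=1$ for at least $N$ walks $W$ in the list.
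\end{lem}

\begin{proof}
  Consider the lazy random walk that, at a vertex $v$, leaves along each edge-end at $v$ with probability $1/(2\Delta_1)$ and otherwise stays at $v$. Fix $Y\in\YY$. Let $\chi_e:=-1$ for $e\in Y$ and $\chi_e:=1$ for $e\notin Y$. Let $A$ be the transition matrix of the walk, modified so that a step along $e$ is weighted by $\chi_e$. Then $A$ is symmetric and, for every $f:V\to\mathbb{R}$,
  \[
    f^{\top}(I-A)f=\frac{\EE(f)}{2\Delta_1},\qquad\text{where}\quad \EE(f):=\sum_{e=uv\in E(M)}(f(u)-\chi_ef(v))^2 .
  \]
  Since $\EE(f)\le2\Delta_1\|f\|^2$, the eigenvalues of $A$ are non-negative.

  To bound $\EE(f)$ from below, let $h:=|f|$, let $\mu$ be the mean of $h$, and let $\nu:=\sum_v(h(v)-\mu)^2$. Each term of $\EE(f)$ is at least $(h(u)-h(v))^2$, so $\EE(f)\ge2\nu$ by Lemma~\ref{expander}. Let $U:=\{v:f(v)<0\}$. For each edge $e=uv$ in $Y\oplus\delta_M(U)$, the corresponding term of $\EE(f)$ equals $(h(u)+h(v))^2\ge h(u)^2$. There are at least $\beta N$ such edges. Choose an end $u$ of each one and sum the inequality $\mu^2\le2h(u)^2+2(h(u)-\mu)^2$ over these edges. This gives
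  \[
    \beta N\mu^2\le2\EE(f)+2\Delta_1\nu\le(\Delta_1+2)\EE(f).
  \]
  Therefore $\|f\|^2=N\mu^2+\nu\le\bigl((\Delta_1+2)/\beta+1/2\bigr)\EE(f)$. It follows that the eigenvalues of $A$ lie in $[0,1-\lambda]$ for some $\lambda>0$ that depends only on $\Delta_1$ and $\beta$. Choose $\ell$ so that $(1-\lambda)^\ell\le1/2$. If $W_v$ is the walk traced by $\ell$ lazy steps from $v$, then
  \[
    \sum_{v\in V}\mathbb{E}\bigl[(-1)^{\ip{Y}{W_v}}\bigr]=\mathbf{1}^{\top}A^\ell\mathbf{1}\le\frac N2,
    \qquad\text{so}\qquad
    \sum_{v\in V}\Pr\bigl[\ip{Y}{W_v}=1\bigr]\ge\frac N4 .
  \]

  Now sample $D$ such walks from each vertex, all independently. For each $Y\in\YY$, the expected number of sampled walks $W$ with $\ip{Y}{W}=1$ is at least $DN/4$. By the Chernoff bound, this number is less than $DN/8$ with probability at most $e^{-DN/32}$. The probability that this happens for some $Y\in\YY$ is at most $2^{\gamma N}e^{-(\gamma+2)N}<1/2$.

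  Let $n_v$ be the number of sampled walks that finish at $v$. The transition matrix is doubly stochastic, so $n_v$ is a sum of independent indicators with mean $D$, and its variance is at most $D$. Discard every walk that finishes at a vertex $v$ with $n_v>2D$. For such a vertex, $n_v\le2(n_v-D)^2/D$. So the expected number of discarded walks is at most $2N$, and with probability at least $1/2$ at most $4N$ walks are discarded.

  Hence there is an outcome in which each $Y\in\YY$ has $\ip{Y}{W}=1$ for at least $DN/8-4N\ge N$ of the remaining walks $W$. At most $D$ of the remaining walks start at any vertex and at most $2D$ finish there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  We choose constants in the following order. Let $r:=\max\{\Delta,\Delta_0+16\}$ and let $\eps$ be given by Lemma~\ref{compress}. Set
  \[
    \gamma:=4r+\Delta_0+6,\quad D:=32(\gamma+2),\quad \Delta_1:=\gamma+3D,\quad \Delta_2:=\Delta_1+3D+1,\quad \beta:=\min\{\eps,1/2\}.
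  \]
  Let $\ell$ be given by Lemma~\ref{amplify} for $\Delta_1$ and $\beta$, and let $L:=\max\{\ell+1,\,r(6r+3)+3\}$. We deduce the theorem from the following stronger statement.

  \begin{clm}\label{technical}
    Let $N$ be a power of $2$ and let $G$ be a graph with vertex set $V$ and maximum degree at most $2r$. There are a connected graph $H\supseteq G$, a list $\BB$ of closed walks in $H$ of length at most $L$, and a subgraph $J$ of $H$ with vertex set $V$, such that
    \begin{enumerate}[nosep,label=(\roman*)]
      \item\label{size} $H$ has fewer than $2N$ vertices, those in $V$ have degree at most $\Delta_2$, and all others have degree at most $\Delta_2+2$;
      \item\label{count} there are at most $2^{\gamma N}$ $\BB$-even sets; and
      \item\label{heavy} $J$ has maximum degree at most $3D$, and every obstruction of $(H,\BB)$ contains at least $N$ edges of $J$.
    \end{enumerate}
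  \end{clm}

  We prove Claim~\ref{technical} by induction on $N$. If $N=1$, then let $H:=G$, let $\BB$ consist of the loops of $G$, and let $J$ have no edges. The only $\BB$-even set is empty, so there are no obstructions.

  Now let $N\ge2$, and let $G^+$ and $\WW$ be given by Lemma~\ref{compress}. Let $V'$ be a set of $N/2$ new vertices and let $\rho:V\to V'$ be a two-to-one map. Let $G'$ be the graph on $V'$ that has an edge $e_W=\rho(u)\rho(v)$ for each walk $W\in\WW$ with ends $u$ and $v$. The maximum degree of $G'$ is at most $2(\Delta_0+16)\le2r$. By induction we obtain $H'$, $\BB'$ and $J'$ for $G'$, where we take $V(H')$ to be disjoint from $V$.

  Let $H_1$ consist of $G^+$, $H'$, and an edge $v\rho(v)$ for each $v\in V$, which we call the \defin{rung} at $v$. Let $\BB_1$ consist of $\BB'$ and, for each $W\in\WW$, the closed walk formed by $W$, the rungs at the ends of $W$, and $e_W$. A $\BB_1$-even set is the union of a set of edges of $G^+$, a set of rungs, and a $\BB'$-even set. Since $|E(G^+)|+N\le\gamma N/2$, there are at most $2^{\gamma N/2}\cdot2^{\gamma N/2}=2^{\gamma N}$ $\BB_1$-even sets.

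  Next we copy $J'$ to $V$. For each $x\in V'$ choose a vertex $\bar x\in\rho^{-1}(x)$. For each edge $xy$ of $J'$, add a shortcut for the walk $\bar x,x,y,\bar y$ that uses this edge and the rungs at $\bar x$ and $\bar y$. Call the resulting pair $(H_2,\BB_2)$. Let $M$ be the subgraph of $H_2$ formed by $G^+$ and these shortcuts. Then $M$ has vertex set $V$, contains an expander on $V$, and has maximum degree at most $\Delta_1$.

  We show that every obstruction $Y$ of $(H_2,\BB_2)$ contains at least $\beta N$ edges of $M$. Adding a cut $\delta_{H_2}(U')$ with $U'\subseteq V(H')$ to $Y$ gives another obstruction and does not change $Y\cap E(M)$, so we may do this freely. There are two cases.

  First suppose that $Y\cap E(H')$ is not a cut of $H'$. By adding a cut $\delta_{H_2}(U')$ with $U'\subseteq V'$, we may assume that $Y$ contains none of the rungs $\bar xx$ with $x\in V'$. The set $Y\cap E(H')$ is still an obstruction of $(H',\BB')$, so it contains at least $N/2$ edges of $J'$. By Observation~\ref{shortcut}, $Y$ contains the shortcut belonging to each of these edges. So $Y$ contains at least $N/2\ge\beta N$ edges of $M$.

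  Now suppose that $Y\cap E(H')$ is a cut of $H'$. By adding a cut $\delta_{H_2}(U')$ with $U'\subseteq V(H')$, we may assume that $Y$ contains no edge of $H'$. Let $U$ be the set of vertices in $V$ whose rung is in $Y$. For each $W\in\WW$, the closed walk that we put into $\BB_1$ shows that $\ip{Y}{W}=\ip{\delta_{G^+}(U)}{W}$. If $Y$ had at most $\eps N$ edges in $G^+$, then Lemma~\ref{compress}\ref{detects} would give $Y\cap E(G^+)=\delta_{G^+}(U)$, and hence $Y\cap E(H_1)=\delta_{H_1}(U)$. By Observation~\ref{shortcut}, $Y$ would then be a cut of $H_2$, which it is not. So $Y$ has more than $\eps N\ge\beta N$ edges in $G^+\subseteq M$.

  Let $\YY$ be the family of sets $Y\cap E(M)$ where $Y$ is an obstruction of $(H_2,\BB_2)$. By Observation~\ref{shortcut}, $|\YY|\le2^{\gamma N}$. For every obstruction $Y$ and every $U\subseteq V$, the set $Y\oplus\delta_{H_2}(U)$ is also an obstruction, so $|(Y\cap E(M))\oplus\delta_M(U)|\ge\beta N$. Thus Lemma~\ref{amplify} applies to $M$ and $\YY$. Add a shortcut for each walk that it provides, call the resulting pair $(H,\BB)$, and let $J$ be the graph on $V$ formed by these last shortcuts.

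  Properties \ref{count} and \ref{heavy} follow from Observation~\ref{shortcut} and Lemma~\ref{amplify}. The graph $H$ is connected and has fewer than $N+N$ vertices, and each walk in $\BB$ has length at most $L$. A vertex of $V$ is incident only with edges of $M$, edges of $J$, and one rung, so its degree is at most $\Delta_2$. A vertex of $V'$ has degree at most $\Delta_2$ in $H'$ and gains two rungs. The other vertices of $H'$ gain no edges. This establishes \ref{size} and completes the proof of Claim~\ref{technical}.

  To obtain the theorem, add isolated vertices to $G$ so that its number $N$ of vertices is a power of $2$ with $n<N\le2n$, and apply Claim~\ref{technical}. Then $H$ has fewer than $4n$ vertices and bounded degree, and every obstruction has more than $n$ edges. If $G$ is simple, subdivide each edge of $H$ that is not in $G$ twice, which makes $H$ simple. An obstruction in the subdivided graph gives an obstruction in the original graph that is no larger: take the edges whose paths it meets an odd number of times. So every obstruction still has more than $n$ edges.

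  Finally, the edges used an odd number of times by a walk in $\BB$ form an Eulerian set, which can be partitioned into cycles of length at most $3L$. A set of edges that meets all these cycles evenly is $\BB$-even, so these cycles form an $n$-wise generating set. Its ply is bounded because, in a graph of bounded degree, each edge lies in a bounded number of cycles of length at most $3L$.
\end{proof}

\subsection{Proof of Theorem~\ref{surgery}}\label{proof_surgery}

We use the gauging measurement of Williamson and Yoder \cite{wy}, with the auxiliary graph given by Theorem~\ref{main}. Their analysis is stated for a generating set of the cycle space, so we give the argument in full.\footnote{They also remark that the cycle checks can be left unmeasured, at the price of large detectors. The point of Theorem~\ref{main} is that all detectors can be kept small, which the error bound in Theorem~\ref{surgery}\ref{dynamic} needs.}

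Let $S_1,\ldots,S_m$ be the checks of the code and let $\St$ be the group that they generate. We may assume that $R$ supports some logical operator, so $|R|\ge d$. Let $G$ be the graph on $R$ that is the edge-disjoint union of an expander $\Xi$ on $R$ and, for each $i$, a path $T_i$ whose vertices are the qubits of $R$ on which $S_i$ acts. The maximum degree of $G$ is at most $\Delta_0+2\kappa$. Let $H$ and $\BB$ be the graph and the $|R|$-wise generating set given by Theorem~\ref{main}. Place one ancilla qubit on each edge of $H$. For $Y\subseteq E(H)$, let $X(Y)$ and $Z(Y)$ be the products of the Pauli operators $X$ and $Z$, respectively, over the qubits in $Y$.

Let $P$ be a logical operator supported in $R$. Write $P=\prod_{v\in V(H)}P_v$, where $P_v$ is a Hermitian Pauli operator on the qubit $v$ if $v$ is in the support of $P$, and $P_v=I$ otherwise. For $U\subseteq V(H)$, define
\[
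  P_U:=\prod_{v\in U}P_v\qquad\text{and}\qquad A_U:=P_U\,X(\delta_H(U)),
\]
and write $A_v$ for $A_{\{v\}}$. Then $A_U=\prod_{v\in U}A_v$ and $A_{V(H)}=P$.

Since $P$ commutes with $S_i$, the set $K_i$ of vertices $v$ for which $P_v$ anticommutes with $S_i$ is a subset of $V(T_i)$ of even size. Let $Y_i$ be the set of edges of $T_i$ whose odd-degree vertices are exactly those in $K_i$, and let $\tilde S_i:=S_iZ(Y_i)$. We define
\[
  \MM:=\{A_v:v\in V(H)\}\cup\{\tilde S_1,\ldots,\tilde S_m\}\cup\{Z(B):B\in\BB\}.
\]
These operators commute and they are $O(1)$-sparse. The check $A_v$ acts only on $v$ and its incident edges, $\tilde S_i$ acts only on the support of $S_i$ and on $E(T_i)$, and $Z(B)$ acts only on $B$. None of these sets depends on $P$, which proves the last sentence of the theorem.

Call a Pauli operator \defin{benign} if, up to a phase, it has the form $A_U\,S\,Z(Y)$ with $U\subseteq V(H)$, $S\in\St$ and $Y\subseteq E(H)$. Benign operators are closed under multiplication, and they commute with $P$. The following lemma is the only place where we use the generating property of $\BB$.

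\begin{lem}\label{cleaning}
  Every Pauli operator $Q$ of weight less than $d$ that commutes with each $\tilde S_i$ and with $Z(B)$ for each $B\in\BB$ is benign.
\end{lem}

\begin{proof}
  Up to a phase, $Q=Q_0X(Y)Z(Y')$, where $Q_0$ acts on the data qubits. The set $Y$ is $\BB$-even and $|Y|<d\le|R|$. Therefore $Y=\delta_H(U)$ for some $U$, and by taking a complement we may assume that $|U\cap R|\le|R|/2$. Then $|U\cap R|\le|\delta_\Xi(U\cap R)|\le|Y|$. So the weight of $P_UQ_0$ is at most $|Y|$ plus the weight of $Q_0$, which is less than $d$. Up to a phase, $A_UQ=P_UQ_0Z(Y')$. This operator commutes with each $\tilde S_i$, so $P_UQ_0$ commutes with each $S_i$. By the definition of $d$, the operator $P_UQ_0$ is in $\St$ up to a phase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surgery}\ref{static}]
  Let $\St'$ be generated by $\MM$ and the operators $Z(C)$ with $C\in\CC(H)$. Assume that $S_1,\ldots,S_{n-k}$ are independent generators of $\St$. If $S_j$ is the product of some of these, then $K_j$ is the sum of the corresponding sets $K_i$. So $\tilde S_j$ is the product of the corresponding operators $\tilde S_i$ and some $Z(C)$ with $C\in\CC(H)$. Hence $\St'$ is generated by the operators $A_v$, the operators $\tilde S_1,\ldots,\tilde S_{n-k}$, and the operators $Z(C)$ for $C$ in a basis of $\CC(H)$.

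  These commuting generators are independent. Indeed, suppose that the product of some of them is a scalar, and let $U$ be the set of vertices $v$ for which $A_v$ is used. Then $\delta_H(U)=\emptyset$, so $U$ is $\emptyset$ or $V(H)$. The second case is impossible because $P$ is a logical operator. Considering the data qubits then shows that no $\tilde S_i$ is used, and hence no $Z(C)$ is used either. So $\St'$ is a stabilizer group of rank
  \[
    |V(H)|+(n-k)+\bigl(|E(H)|-|V(H)|+1\bigr)
  \]
  on $n+|E(H)|$ qubits, and it encodes $k-1$ qubits.

  Let $Q$ have weight less than $d$ and commute with $\MM$. By Lemma~\ref{cleaning}, up to a phase $Q$ is the product of some $A_U$, some of the $\tilde S_i$, and some $Z(Y)$. Then $Z(Y)$ commutes with every $A_v$, so $Y\in\CC(H)$. Thus $Q\in\St'$ up to a phase.
\end{proof}

We now describe the measurement. The data qubits start in a code state $|\psi\rangle$ and the ancilla qubits start in $|0\rangle$. All checks in $\MM$ are measured in each of $d$ rounds. In a final step, each ancilla qubit is measured in the $Z$ basis and each original check $S_i$ is measured. The reported value $\sigma$ of $P$ is the product of the outcomes of the checks $A_v$ in round $d$.

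In the absence of faults, each $\tilde S_i$ and each $Z(B)$ has outcome $+1$, and each $A_v$ has the same outcome $a_v$ in all rounds. The state after any round is proportional to
\[
  \sum_{U\subseteq V(H)}\Bigl(\prod_{v\in U}a_v\Bigr)P_U|\psi\rangle\otimes|\delta_H(U)\rangle .
\]
So the final step reads some cut $\delta_H(U_0)$ from the ancilla qubits and, since $H$ is connected, leaves the data in a state proportional to $P_{U_0}(I+\sigma P)|\psi\rangle$. Applying the correction $P_{U_0}$ completes a projective measurement of $P$. Either side of the cut can serve as $U_0$.

We use the usual phenomenological noise model. A \defin{fault} is either a single-qubit Pauli error that occurs just before one of the rounds or just before the final step, or a flip of one reported outcome in one of the $d$ rounds. Errors in preparing and reading the ancilla qubits are faults of the first kind. As is customary, the closing measurement of the checks $S_i$ is ideal. There are $O(nd)$ possible faults. A random set $F$ of faults is \defin{local stochastic of rate $p$} if $\Pr[F_0\subseteq F]\le p^{|F_0|}$ for every set $F_0$.

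The \defin{detectors} are the following products of outcomes, each of which is $+1$ in the absence of faults:
\begin{itemize}[nosep]
  \item for each check in $\MM$, the product of its outcomes in two consecutive rounds;
  \item for each $\tilde S_i$ and each $Z(B)$, its outcome in round $1$;
  \item for each $\tilde S_i$ and each $Z(B)$, the product of its outcome in round $d$ and its value as computed from the final step.
\end{itemize}
Since $\MM$ is sparse, each fault flips $O(1)$ detectors and each detector is flipped by $O(1)$ faults.

A run with a set $F$ of faults is equivalent to a fault-free run with two changes. Each outcome is flipped if the Pauli error accumulated so far anticommutes with the measured operator, and flipped again if $F$ misreports it. The final state is multiplied by the total Pauli error of $F$. These effects are linear in $F$.

Say that $F$ is \defin{harmless} if it flips no detector, it does not flip $\sigma$, and its total Pauli error is benign. The symmetric difference of two harmless sets is harmless. A harmless set leaves the result of the procedure unchanged. Indeed, a total error $A_USZ(Y)$ changes the cut that is read from $\delta_H(U_0)$ to $\delta_H(U_0\oplus U)$ and multiplies the data by $P_US$, so the correction still produces $(I+\sigma P)|\psi\rangle$ up to a scalar.

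\begin{proof}[Proof of Theorem~\ref{surgery}\ref{dynamic}]
  The statement about fault distance means that every set $F$ of fewer than $d$ faults that flips no detector is harmless. Let $F$ be such a set. Since no detector is flipped, the value of each $\tilde S_i$ and each $Z(B)$ is reported as $+1$ in every round and in the final step. So the total error commutes with all of these checks and, by Lemma~\ref{cleaning}, it is benign.

  Since $|F|<d$, there is a round in which no outcome is misreported. The error accumulated before that round also commutes with each $\tilde S_i$ and each $Z(B)$, so it is benign too. In particular it commutes with $P=\prod_vA_v$, so the product of the outcomes of the checks $A_v$ in that round is not flipped. The detectors ensure that this product is the same in round $d$. Therefore $F$ is harmless.

  The error bound follows by the cluster argument of Kovalev and Pryadko \cite{kp} and Gottesman \cite{gottesman}. The decoder finds a smallest set $F'$ of faults that flips the same detectors as the actual set $F$, and undoes the effect of $F'$. It succeeds if $F\oplus F'$ is harmless. Call two faults adjacent if they flip a common detector. This defines a graph whose maximum degree is at most some constant $\Delta_3\ge1$.

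  Each component $K$ of the subgraph induced by $F\oplus F'$ flips no detector. By the minimality of $F'$, we have $|F'\oplus K|\ge|F'|$, so at least half of $K$ lies in $F$. If every component has fewer than $d$ faults, then each one is harmless, and so is $F\oplus F'$. Failure therefore requires a connected set of $s\ge d$ faults, at least half of which are in $F$. There are $O(nd)\,(e\Delta_3)^s$ connected sets of size $s$, and each has this property with probability at most $2^sp^{s/2}$. Let $c\ge(4e\Delta_3)^2$. If $cp\le1$, then summing over $s\ge d$ bounds the failure probability by $O(nd\,(cp)^{d/2})$. If $cp>1$, then this bound is trivial.
\end{proof}

\subsection{Proof of Proposition~\ref{lower}}\label{proof_lower}

The proof is a counting argument of the kind that Durhuus and Jonsson \cite{dj} use for locally constructible manifolds.

\begin{proof}[Proof of Proposition~\ref{lower}]
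  Let $H$ have at most $N$ vertices, maximum degree at most $c$, and a weakly fundamental basis $C_1,\ldots,C_m$ of cycles of length at most $c$. Let $e_i$ be an edge of $C_i$ that lies in no earlier cycle. Every non-empty sum of the cycles $C_i$ contains the edge $e_j$ of its last summand $C_j$, so $T:=H-\{e_1,\ldots,e_m\}$ is a forest. Moreover, $C_i-e_i$ is a path in $T\cup\{e_1,\ldots,e_{i-1}\}$.

  Give the edge-ends at each vertex of $H$ distinct numbers from $\{1,\ldots,c\}$. Record $T$, with the numbers on its edge-ends, up to isomorphism. At one end $v$ of each edge $e_i$, also record the numbers of the two ends of $e_i$, and the sequence of numbers along which the path $C_i-e_i$, traversed from $v$, leaves its vertices. This takes $O_c(N)$ bits. It determines $H$: we can repeatedly insert any missing edge whose recorded path can be followed along edges that are already known, and the missing edge of least index always qualifies.

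  So there are $2^{O_c(N)}$ such graphs $H$ up to isomorphism, and each has $2^{O_c(N)}$ subgraphs. On the other hand, there are $2^{\Omega(n\log n)}$ non-isomorphic cubic graphs with $n$ vertices \cite{bollobas}. If each of them is a subgraph of some such $H$, then $N\in\Omega_c(n\log n)$.
\end{proof}

\section{Conclusions}

Theorem~\ref{main} escapes the counting in Proposition~\ref{lower} because its short cycles are not required to generate the cycles of $G$. They only have to ensure that every witness to this failure is large. We suspect that some relaxation of this kind is necessary, and that the expectation of Yuan et al.\ \cite{yuan} is correct when a full generating set is required. By the proof of Proposition~\ref{lower}, this would follow from the next statement, which we have not been able to prove.

\begin{conj}
  For every $c$ there are, up to isomorphism, only $2^{O(N)}$ graphs with $N$ vertices and maximum degree at most $c$ whose cycle space is generated by cycles of length at most $c$.
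\end{conj}

The construction in Theorem~\ref{main} is probabilistic and its constants are very large, so Theorem~\ref{surgery} is an asymptotic result only. It also relies on minimum-weight decoding. Since Spielman's codes \cite{spielman} are explicit and can be decoded in linear time, it is natural to ask for the same here.

\begin{conj}
  The graphs in Theorem~\ref{main} can be constructed in deterministic polynomial time, in such a way that every set $Y$ of at most $n/2$ edges can be recovered, up to a cut, in time $O(n)$ from the parities of its intersections with the cycles of the $n$-wise generating set.
\end{conj}

\end{document}
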